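# Exact Solution of the Replica Transition at Ising Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rényi entropy of the measurement record of a critical Ising chain is singular at the index $Q=1$. Khanna, Murciano and Vasseur traced this to a gas of boundary-condition-changing (BCC) operators, whose $Q$ dependence they treated perturbatively. We solve this gas for every real $Q>0$ by mapping it onto hard rods. The solution gives the boundary entropy along the whole flow between the cat and free boundary states, the exact beta function of the transition, and the universal function of $(Q-1)\log L$ that rounds it in a finite system. We also obtain the coefficient of a $\log^2L$ term in the Shannon entropy of open chains, and reduce the logarithmic coefficient for an interval to one integral equation.

*Introduction —* The outcomes of local measurements on a critical ground state carry universal information. For the periodic Ising chain, the constant term $r_Q$ of their Rényi entropy is found numerically to be $0$ for $Q<1$, $\log2$ for $Q>1$, and $0.2543925(5)$ at $Q=1$ [2]. Finite chains round this step, and the data were tentatively collapsed in the variable $(Q-1)L^{0.25}$ [2]. Open chains and intervals also behave anomalously at $Q=1$ [3,4].

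Khanna, Murciano and Vasseur [1] explained the step by a BCC operator of dimension $Q$. They obtained its flow at tree level, and expanded the Shannon constant in the defect angle $\theta$, analytically through $\theta^4$. Rajabpour treated $Q>1$ on the lattice [5] and gave conditional cluster expansions at $Q=1$ [6]. Earlier, Cardy analyzed the flow near the free boundary [7], and Tsvelik related junctions of an integer number of Ising chains to Kondo models [8]. None of these works solves the flow at real $Q$, which is needed to pass through the transition.

In this Letter we give that solution, with no expansion in the fugacity and no continuation from integer $Q$.

*Setup —* We measure $\sigma^z$ on every site of a critical ring of length $L$. With Born probabilities $p_m$, let $Z(Q)=\sum_mp_m^Q$, and let $r_Q$ be the non-extensive part of $\log Z(Q)/(1-Q)$. Rescaled to a circle of length $2\pi$, the gas of Ref. [1] is

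$$\mathcal Z_Q=\sum_{n\ge0}\Big(\frac z{2\pi}\Big)^n\int_{0\le x_1<\dots<x_{2n}<2\pi}\!\!dx\,|{\rm Pf}\,G|^{2Q},\qquad G_{jk}=\frac1{2\sin\frac{x_j-x_k}2},\quad G_{jj}=0.\tag1$$

Here $z=2\pi\lambda^2(L/2\pi)^{-\delta}$, where $\lambda$ is the BCC fugacity and $\delta=2Q-2$.

Let $\pm ig_1,\dots,\pm ig_n$ be the eigenvalues of $G$, with $0\le g_1\le\dots\le g_n$. We regulate collisions at a distance $a$ by a factor $\prod_k\chi(g_k/\Lambda)$, where $\Lambda=L/2\pi a$. The Pauli–Villars choice $\chi(u)=(1+u^2)^{-K}$, $K>Q$, is one example. Then $z=z_0\Lambda^{-\delta}$, with $z_0$ independent of $L$.

Our physical input is that of Ref. [1]: $\mathcal Z_Q$ and $Z(Q)/2p_\uparrow^Q$ have the same universal content, $p_\uparrow$ being the probability of the polarized outcome. The bare fugacity $z_0$ is smooth in $Q$, and at $Q=1$ it sits at the defect-free point $\theta=\pi/4$ of the Oshikawa–Affleck line [9]. Thus

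$$r_Q=\log2+\frac{[\log\mathcal Z_Q]_{\rm non\text{-}extensive}}{1-Q}.\tag2$$

Below, $W=W(z)$ is the Lambert function, $We^W=z$. A dot denotes $z\partial_z$, so $\dot W=W/(1+W)$.

*Hard Rods and the Replica Transition —* The matrix $-iG$ is the Lax matrix of Sutherland particles at rest. Its eigenvalues are known to be at least one apart, and their distribution for random momenta follows from the action-angle map [10,11]. Here the momenta vanish, so phase-space volume does not determine the measure. We prove in Sec. I that, for any $h\ge0$,

$$\int_{x_1<\dots<x_{2n}}\!\!dx\;h(g)=(2\pi)^n\int_{g_1\ge\frac12,\ g_{k+1}-g_k\ge1}\!\!h(g)\prod_{k=1}^n\frac{dg_k}{g_k\sqrt{g_k^2-\frac14}}.\tag3$$

Since $|{\rm Pf}\,G|=\prod g_k$, Eq. (1) describes rods of unit length on a half-line. The replica number enters only through a one-body potential. We show in Sec. II that, uniformly in $z>0$ and locally uniformly in $Q>0$,

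$$\log\mathcal Z_Q=\Lambda\int_0^\infty W\big(z_0u^\delta\chi(u)\big)\,du+\log\mathcal G_Q(z)+O(\Lambda^{-1/3}).\tag4$$

The first term is exactly proportional to $L$. The second is independent of $\chi$. It is $\mathcal G_Q=f(\frac12)$, where $f$ is the unique solution of

$$f'(g)=-\frac{z\,g^{2Q-1}}{\sqrt{g^2-\frac14}}\,f(g+1),\qquad f(g)\underset{g\to\infty}\sim\frac{\exp\big[-\int_0^{g-1/2}W(zu^\delta)\,du\big]}{\sqrt{1+W(zg^\delta)}}.\tag5$$

It satisfies

$$\mathcal G_Q(0^+)=1,\qquad\mathcal G_Q(\infty)=2^{Q-1},\qquad\mathcal G_1(z)=1.\tag6$$

As $L\to\infty$, we have $z\to0$ for $Q>1$, giving $r_Q=\log2$. For $Q<1$ we have $z\to\infty$, giving $r_Q=0$. This holds for every bare fugacity. The free-boundary value at strong coupling is therefore derived from the gas itself.

*The Born Ensemble and the Crossover —* At $Q=1$, the gas lies at the defect angle

$$\theta(z)=\frac12\int_W^\infty\frac{dt}{\sqrt{te^t/z-1}},\tag7$$

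which increases from $0$ to $\pi/2$. To first order in $Q-1$, and at any $z$, we find (Sec. III)

$$\log\mathcal G_Q(z)=(Q-1)\,s(z)+o(Q-1),\qquad s(z)=4\int_0^z\dot\theta(z')^2\,\frac{dz'}{z'},\qquad s(\infty)=\log2.\tag8$$

Because $z\propto L^{2-2Q}$, the beta function is

$$\frac{d\theta}{d\log L}=2(1-Q)\,\dot\theta=\frac{1-Q}2\,\frac{ds}{d\theta}.\tag9$$

It is scheme independent at first order in $Q-1$, and has the gradient form of Ref. [12]. At small $\theta$ it reduces to the flow of Ref. [1]. Near the free boundary, $j=1-2\theta/\pi$ obeys $dj/d\log L\simeq(2Q-2)j^2$, the marginal flow of Refs. [7,8].

The Born point $\theta(z_*)=\pi/4$ has $W_*=0.545478$ and $\dot\theta_*=0.18438$. For $L\to\infty$ at fixed $\tau=(Q-1)\log L$, Eqs. (2), (4) and (8) give

$$\boxed{\,r_Q\to\Phi(\tau)=4\int_{z_*e^{-2\tau}}^\infty\dot\theta(z)^2\,\frac{dz}z\,}\tag{10}$$

This function has no free parameter. It shows that the transition has width $1/\log L$, rather than a power of $L$. It is strictly increasing, with $\Phi'(0)=8\dot\theta_*^2=0.2720$. Its two tails are very different:

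$$\Phi\simeq\frac{\pi^2}{24|\tau|^3}\quad(\tau\to-\infty),\qquad\Phi\simeq\log2-\frac\pi2z_*e^{-2\tau}\quad(\tau\to+\infty).$$

The Shannon point provides two checks. Eliminating $z$ gives

$$s=\theta^2-\frac{\sqrt3}\pi\theta^4+\frac{2(5\sqrt5-9)}{3\pi^2}\theta^6+\dots,$$

whose first two terms are those of Ref. [1]. Also, $\Phi(0)=0.2543925$ matches all seven digits of the lattice value [2]. Our decimal values come from summing the series in Sec. III C by hand.

*Open Chains and Intervals —* In an open chain, the running of $\theta$ affects the Shannon entropy itself. Each free end contributes (Sec. IV A)

$$S\supset\pm\frac{\dot\theta_*}{2\pi}\log^2L=\pm0.02934\,\log^2L.\tag{11}$$

The upper sign holds for $\sigma^z$ measurements and the lower for $\sigma^x$. The coefficient fitted in Ref. [4] for the latter basis, which we quote from memory, is $-0.02934(5)$.

For an interval of length $\ell$ in an infinite chain, $S\supset\gamma\log\ell$. We obtain (Sec. IV B)

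$$\gamma=\frac1{16}+\frac{\dot W^2}4-2\int_0^\infty\Big[\dot\nu(g)\log\big(g^2+\tfrac1{16}\big)-\frac{\dot W}{2\pi}\log g^2\Big]dg\quad\text{at }z=z_*.\tag{12}$$

The even function $\nu$ tends to $W/2\pi$ at infinity and solves

$$\nu(g)=\frac z{2\pi}\,\frac{g^2+\frac1{16}}{|g|\sqrt{g^2+\frac14}}\;e^{-(\varphi*\nu)(g)},\qquad\varphi(g)=\log(1+g^{-2}).\tag{13}$$

We have not solved Eq. (13) numerically, so its comparison with the lattice value $8\gamma=0.4801629(2)$ [4] remains to be made.

*Summary —* The BCC gas is a hard-rod gas at every real replica number. This determines both replica phases and the full crossover between them. Equations (3)–(6) and (8) are proved below for the regulated gas. Their application to the lattice rests on Eq. (2), which we assume, as does Ref. [1]. Equations (11)–(13) also use standard renormalization-group and saddle-point arguments, and are not claimed as theorems.

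---

# Supplemental Material

## I. MAPPING TO HARD RODS

### A. Spectral coordinates

This subsection specializes Ruijsenaars' construction [10] to zero momenta. Put $H=-iG$, $U={\rm diag}(e^{ix_j})$, and let $v$ have entries $e^{ix_j/2}$. Entry by entry,

$$UHU^{-1}=H-1+vv^\dagger,\qquad v^\dagger U=v^T.\tag{S1}$$

Label the eigenvalues of $H$ as $h_{\pm k}=\pm g_k$. By (S1), $H$ is isospectral to a positive rank-one perturbation of $H-1$. Interlacing then shows that consecutive eigenvalues differ by at least $1$. This gives the domain in Eq. (3).

Choose eigenvectors with $e_{-k}=\bar e_k$, and set $v_k=e_k^\dagger v$. Define

$$a_k=\prod_{l\ne k}\Big(1-\frac1{h_k-h_l}\Big),\qquad b_k=\prod_{l\ne k}\Big(1+\frac1{h_k-h_l}\Big),\qquad c_k^2=a_kb_k.$$

For our symmetric spectrum, $b_k=a_{-k}$. Partial fractions give

$$A(t)\equiv\prod_m\frac{t-h_m}{t+1-h_m}=1-\sum_k\frac{a_k}{t+1-h_k}.$$

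Comparing with the characteristic polynomials in (S1) gives $|v_k|^2=a_k$. Evaluating $A$ and $A'$ at $h_l$ gives

$$\sum_k\frac{a_k}{1+h_l-h_k}=1,\qquad\sum_k\frac{a_k}{(1+h_l-h_k)^2}=\frac1{b_l}.\tag{S2}$$

When all gaps exceed $1$, (S1) yields

$$U_{kl}=\frac{v_kv_{-l}}{1+h_l-h_k},\qquad\zeta_k\equiv U_{kk}=c_ke^{i\phi_k},\qquad\phi_{-k}=\phi_k.\tag{S3}$$

Rephasing $e_k$, we may take $v_{\pm k}=\sqrt{a_{\pm k}}\,e^{i\phi_k/2}$. Hence $(g,\phi)$ determines the spectrum of $U$, and so the points $x$.

Conversely, take any such $(g,\phi)$ and define $U$ by (S3). By (S2), $U$ is unitary and obeys the first relation in (S1). That relation forces $|w^\dagger v|=\|w\|$ for every eigenvector $w$ of $U$, so $U$ has simple spectrum.

The antiunitary map $e_k\mapsto e_{-k}$ sends $U\to U^{-1}$ and $H\to-H$. Thus $H$ has zero diagonal in the eigenbasis of $U$, and (S1) fixes its other entries to be $-iG_{jk}$.

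So $(g,\phi)$ are analytic coordinates, with $\phi$ covering the whole $n$-torus. The omitted set $\prod a_k=0$ is the zero set of a nonzero analytic function and has measure zero. Write $dx=J\,dg\,d\phi$.

### B. The Jacobian

*Independence of $\phi$.* First-order perturbation theory in (S3) gives $\partial x_j/\partial\phi_k=2|e_k(j)|^2$. Let $H^{(j)}$ be $H$ with row and column $j$ removed. By Cramer's rule,

$$\sum_j\det(t-H^{(j)})\,\partial_{x_j}=\sum_{k>0}t\prod_{0<l\ne k}(t^2-g_l^2)\,\partial_{\phi_k}.$$

The left side preserves $dx$, because $H^{(j)}$ does not contain $x_j$. The coefficients on the right do not depend on $\phi$, so this vector field annihilates $J$. Setting $t=g_k$ gives $\partial_{\phi_k}J=0$.

*Dependence on $g$.* The Möbius generator $D=\sum_je^{-ix_j}\partial_{x_j}$ acts as $DU=i$ and $DH=\frac i2\{U^{-1},H\}$. Perturbation theory and unitarity of $U$ give

$$Dg_k=\frac{ig_kc_k^2}{\zeta_k},\qquad D\zeta_k=ic_k^2+ig_k\sum_{l\ne k}\frac{|U_{kl}|^2+|U_{lk}|^2}{h_k-h_l}.$$

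The residues of $1/[A(t)(t+1-h_k)^2(h_k-t)]$ sum to zero. Therefore

$$\sum_{l\ne k}\frac{|U_{kl}|^2}{h_k-h_l}=1-c_k^2+a_k\partial_{h_k}b_k.$$

Replacing $h$ by $-h$ shows that the sum with $|U_{lk}|^2$ equals $c_k^2-1+b_k\partial_{h_k}a_k$. Hence

$$D\zeta_k=ic_k^2\,(1+g_k\partial_{h_k}\log c_k^2),$$

which depends only on $g$.

We now compute the divergence of $D$ in two ways. In the coordinates $x$ it is $-i\,{\rm tr}\,U^{-1}=-2i\sum_{k>0}c_k^2/\zeta_k$. In the coordinates $(g,\zeta)$, the density is proportional to $J/\prod\zeta_k$ and $\partial_{g_k}=\partial_{h_k}-\partial_{h_{-k}}$. The divergence is then

$$\sum_{k>0}\frac{ic_k^2}{\zeta_k}\Big[g_k\partial_{g_k}\log J-g_k\partial_{h_{-k}}\log c_k^2\Big].$$

Here $-g_k\partial_{h_{-k}}\log c_k^2=1/(4g_k^2-1)$. Matching coefficients of $1/\zeta_k$ gives

$$g_k\partial_{g_k}\log J=-2-\frac1{4g_k^2-1},\qquad J=C_n\prod_k\frac1{g_k\sqrt{g_k^2-\frac14}}.$$

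*Normalization.* Put $g_k=\hat g_k/\epsilon$, with distinct $\phi_k$, and let $\epsilon\to0$. Degenerate perturbation theory in (S3) gives eigenphases $\phi_k\pm\epsilon/2\hat g_k+O(\epsilon^2)$, analytic in all parameters. Thus $J\sim\prod g_k^{-2}$ and $C_n=1$. Integrating over $\phi$ proves Eq. (3).

As a check, the case $n=2$, $h=1$ of Eq. (3) is equivalent to Coxeter's integral $\int_0^{\pi/2}\arccos\frac{\cos t}{1+2\cos t}\,dt=\frac{5\pi^2}{24}$.

## II. SOLUTION AT GENERAL $Q$

### A. Removing the cutoff

We assume that $\chi>0$ is smooth, $\chi(0)=1$, and that $u^{2Q}\chi$ and all $u^j\partial_u^j\log\chi$ with $j\ge1$ are bounded. The rod fugacity is

$$q(g)=zg^\delta\chi(g/\Lambda)\,\frac g{\sqrt{g^2-\frac14}}.$$

Let $F(g)$ be the partition function of rods centered above $g$. Then $\mathcal Z_Q=F(\frac12)$, $F(\infty)=1$, and

$$F(g)=F(R)+\int_g^Rq(g')F(g'+1)\,dg'.\tag{S4}$$

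Set $W_g=W(zg^\delta\chi(g/\Lambda))$ and define

$$\tilde F(g)=(1+W_{g-1/2})^{-1/2}\exp\int_{g-1/2}^\infty W_u\,du,\qquad\tilde p=-\tilde F'/\tilde F.$$

At large $g$, $\tilde F$ is exactly the rod partition function for the positive fugacity $\tilde q=\tilde p\,\tilde F(g)/\tilde F(g+1)$. Since $\partial_g^jW_g=O\big(g^{-j}W_g/(1+W_g)\big)$, Taylor expansion gives

$$\log\tilde p=\log W_g-\frac{W_g'}{2(1+W_g)}+O(g^{-2}),\qquad\log\frac{\tilde F(g)}{\tilde F(g+1)}=W_g+\frac{W_g'}{2(1+W_g)}+O(g^{-2}).$$

So $\varepsilon\equiv\log(\tilde q/q)=O(g^{-2})$, uniformly in $z$ and $\Lambda$. Rod centers are at least one apart, so summing $|\varepsilon|$ over any configuration gives

$$\log[F(g)/\tilde F(g)]=O(1/g).\tag{S5}$$

Divide $F$ by $\exp\int_0^\infty W_u\,du$, which removes the first term of Eq. (4). Replace $F$ by $\tilde F$ on $[R,R+1]$, and propagate down to $g=\frac12$ with (S4). The propagation preserves positivity, so the relative error stays $O(1/R)$. Setting $\chi=1$ below $R+1$ costs a further $O(R^2/\Lambda)$.

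The result, $\mathcal G_Q^{(R)}$, depends on neither $\Lambda$ nor $\chi$. Comparing two values of $R$ as $\Lambda\to\infty$ shows that it converges to a limit $\mathcal G_Q$, with relative error $O(1/R)$. Choosing $R=\Lambda^{1/3}$ proves Eqs. (4) and (5). The same positivity argument gives uniqueness in Eq. (5).

### B. The marginal line

To identify $\theta$ at $Q=1$, we place a $U(1)$ charge $\eta$ of the two Majoranas at the far end of the cylinder, with $|\eta|<\frac12$. The defect rotates the Majoranas by $\pm2\theta$ [1,9], so the amplitude is multiplied by $\cos2\theta\eta$. In the gas, Wick's theorem replaces $\det G$ by $\det(G+i\eta)=\prod(g_k^2-\eta^2)$. This multiplies $q$ by $1-\eta^2/g^2$, and Sec. II A applies unchanged.

With $\xi=g-\frac12$ and $f=\sqrt\xi\,u(\xi)$, Eq. (5) becomes

$$\xi u'+\tfrac12u+zg\,u(\xi+1)=z\eta^2u(\xi+1)/g.\tag{S6}$$

For $t>W$ define

$$\Delta=t-ze^{-t},\qquad Y=(te^t/z-1)^{-1/2}=\sqrt z\,e^{-t/2}\Delta^{-1/2},\qquad\Theta(t)=\int_W^tY.$$

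The solution is

$$u(\xi)=\frac1{\sqrt\pi}\int_W^\infty e^{-\xi t}\Delta^{-1/2}\cos(\eta\Theta)\,dt.\tag{S7}$$

Indeed, $\sqrt\pi$ times the left side of (S6) is

$$\int\cos(\eta\Theta)\,d\big(e^{-\xi t}\Delta^{1/2}\big)=\eta\sqrt z\int e^{-gt}\sin(\eta\Theta)\,dt,$$

and a second integration by parts gives the right side.

As $\xi\to\infty$, $f\sim e^{-W\xi}/\sqrt{1+W}$, as Eq. (5) requires. As $\xi\to0$, $f\to\cos[\eta\Theta(\infty)]$. This is the conformal amplitude, with unit normalization and $2\theta=\Theta(\infty)$. It gives both Eq. (7) and $\mathcal G_1=1$.

As a check away from $Q=1$, at $Q=\frac12$ the same substitution is solved by $u\propto\int_0^\infty t^{-1/2}e^{-\xi t-zE_1(t)}dt$, with $E_1$ the exponential integral. Normalizing by Eq. (5) gives $\mathcal G_{1/2}=\sqrt\pi\,(z/e)^z/\Gamma(z+\frac12)$, the known result for a boundary magnetic field [13].

### C. Endpoints of the flow

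Since $\mathcal G_Q^{(R)}\to\mathcal G_Q$ uniformly in $z$, we may take limits in $z$ at a fixed integer $R$. As $z\to0$, $\mathcal G_Q^{(R)}\to1$.

For $z\to\infty$, iterate (S4) into a sum over $n$ rods centered below $R$. Put $E=\max(R,g_n+1)-\frac12$. A configuration has weight

$$\prod_kq(g_k)\;(1+W_E)^{-1/2}\exp\Big[-\int_0^EW_u\,du\Big].\tag{S8}$$

At $Q=1$ its $z$ dependence is $(1+W)^{-1/2}W^ne^{-W(E-n)}$, where $E-n$ is the uncovered length. The measure therefore concentrates on close packing: $n=E=R$ and $g_k=k-\frac12$.

The ratio of (S8) at $Q$ to its value at $Q=1$ tends uniformly to $\prod g_k^\delta\,\exp[-\delta\int_0^E\log u\,du]$. Hence

$$\mathcal G_Q(\infty)=\lim_{R\to\infty}\bigg[\frac{\Gamma(R+\frac12)\,e^R}{\sqrt\pi\,R^R}\bigg]^\delta=2^{Q-1}.$$

This completes Eq. (6).

## III. THE CROSSOVER FUNCTION

### A. Reduction to the rod density

Take $Q=1$ and $\eta=0$. The partition function of rods centered below $g$ obeys $F_-'(g)=q(g)F_-(g-1)$. Termwise differentiation shows that $F_-(\xi-\frac12)=\sqrt\xi\,u_-(\xi)$, where

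$$u_-(\xi)=\sum_{0\le n<\xi}\frac{z^n(\xi-n)^{n-1/2}}{n!},\qquad\int_0^\infty e^{-\xi t}u_-\,d\xi=\sqrt{\pi/\Delta(t)}.$$

The density of rod centers is

$$\rho(g)=q(g)F_-(g-1)f(g+1)=zg\,u_-(g-\tfrac12)\,u(g+\tfrac12).$$

The zero of $\Delta$ with largest real part is $t=W$. Expanding the two Laplace integrals there gives opposite $1/g$ corrections, so $\rho=\dot W+O(g^{-2})$. Inserting (S7) also gives

$$m(y)\equiv\int_0^\infty e^{-yg}\rho(g)\,\frac{dg}g=\int_W^\infty Y(t)Y(t+y)\,dt.\tag{S9}$$

To expand in $\delta$, we first sharpen (S5). Replacing $\tilde p$ by $\tilde p\,[1-\varepsilon/(1+W_g)]$ reduces $\varepsilon$ by one power of $g$. Three such steps determine $\log f$ up to $O(g^{-4})$. The added terms have $Q$-derivative $O(g^{-1}\log g)$.

Now take $R\simeq|\delta|^{-1/3}$ and expand the weights (S8). All remainders, including the second-order term $O(\delta^2R^2\log^2R)$, are $o(\delta)$ locally uniformly in $z$. Thus

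$$\log\mathcal G_Q=\delta\,\Big\langle\sum_{g_k<R}\log g_k-\dot W\int_0^E\log u\,du-\frac{\dot W\log E}{2(1+W)}\Big\rangle_{Q=1}+o(\delta).$$

From the asymptotics of $\rho$, $\langle E\rangle=R-\frac12(1-\dot W)+O(R^{-2})$. Since $1-\dot W=1/(1+W)$, the boundary terms proportional to $\log R$ cancel. This proves the expansion in Eq. (8), with

$$s=2\int_0^\infty(\rho-\dot W)\log g\,dg.\tag{S10}$$

### B. Evaluation

Let $m_j$ be the integral (S9) with $Y$ replaced by $Y/(1+t)^j$, so that $m_0=m$. At small $y$,

$$m_j(y)=A_j\log y+B_j+O(y^2\log y).\tag{S11}$$

To see that there is no linear term, use the midpoint $w=t-W+y/2$. The integral becomes

$$\int_{y/2}^\infty\frac{\kappa(w)+O(y^2)}{\sqrt{w^2-y^2/4}}\,dw,$$

with $\kappa$ smooth and the numerator decaying exponentially. Write $\kappa=(\kappa_0+\kappa_1w)e^{-w}+O(w^2)$. The first part gives the Bessel functions $\kappa_0K_0(\frac y2)+\kappa_1\frac y2K_1(\frac y2)$. The rest gives a constant plus $O(y^2\log y)$.

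The Laplace transform of $\rho-\dot W$ is $-m'-\dot W/y$, which vanishes at $y=0$ by (S11). Insert $\log g=\int_0^\infty(e^{-y}-e^{-yg})\,dy/y$ in (S10) and integrate by parts:

$$s=2\;{\rm f.p.}\!\int_0^\infty m(y)\,\frac{dy}{y^2}.$$

The finite part discards the terms $\epsilon^{-1}$ and $\epsilon^{-1}\log\epsilon$ from a lower cutoff $\epsilon$.

Since $Y$ depends only on $te^t/z$, it obeys $\dot Y=-V\partial_tY$ with $V=t/(1+t)$. For $t'=t+y$ and $\mu=1/[(1+t)(1+t')]$,

$$V(t')-V(t)=y\mu,\qquad V'(t)+V'(t')=2\mu+y^2\mu^2.$$

Testing (S9) against a function of $y$ and integrating by parts gives $\dot m=2m_1-(ym_1)'+y^2m_2$. Equivalently,

$$\dot m/y^2=-(m_1/y)'+m_2.$$

By (S11), the total derivative has zero finite part. Therefore

$$\dot s=2\int_0^\infty m_2\,dy=\Big[\int_W^\infty\frac{Y\,dt}{(1+t)^2}\Big]^2=4\dot\theta^2.$$

As $z\to0$, $s=O(z)$. This proves the formula for $s$ in Eq. (8).

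### C. Limits and series

Changing variables in Eq. (7) gives

$$\frac{2\theta}\pi=\int_0^\infty\frac{\dot W(ze^y)\,dy}{\pi\sqrt{e^y-1}}.$$

The weight has unit mass, so $\theta$ increases from $0$ to $\pi/2$. Moreover, $\theta^2\simeq\pi z/2$ at small $z$ and $\dot\theta\simeq\pi/(2\log^2z)$ at large $z$. These give the tails of $\Phi$.

The same formula makes $2\dot\theta/\pi$ a convolution in $\log z$ of that weight with $\ddot W$. Their Fourier transforms are Beta and Gamma integrals, with squared moduli $\tanh(\pi k)/\pi k$ and $\pi k\,e^{-\pi|k|}/\sinh\pi k$. By Parseval's identity,

$$s(\infty)=\frac\pi2\int_{-\infty}^\infty\frac{e^{-\pi|k|}}{\cosh\pi k}\,dk=\log2.$$

Finally, $Y(W+y)=\sqrt W\,e^{-y/2}[y+W(1-e^{-y})]^{-1/2}$. Expanding for $W<1$ gives

$$\theta=\frac{\sqrt{\pi W}}2\sum_{k\ge0}\frac{W^k}{k!}\sum_{j=0}^k(-1)^j\binom kj\big(j+\tfrac12\big)^{k-1/2}.$$

It follows that $s=\pi\int_0^W\mathcal E(w)^2(1+w)^{-3}dw$, where

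$$\mathcal E=0.7071068-0.0693504w+0.0137502w^2-0.0040300w^3+0.001568w^4-0.00074w^5+0.0004w^6-\dots$$

The condition $\theta=\pi/4$ gives $W_*=0.5454776$, and then $s(z_*)=0.4387547$.

## IV. OTHER GEOMETRIES

### A. Open chains

After folding at $Q=1$, each end is a right-angled corner of a $c=1$ theory between Dirichlet conditions $\theta$ and $\theta_e$. A free end has $\theta_e=\pi/2$. By Kramers–Wannier duality, measuring $\sigma^x$ instead corresponds to $\theta_e=0$.

The operator joining the two conditions has dimension $(\theta-\theta_e)^2/2\pi^2$ [9]. By the corner formula [14], each logarithmic interval of distance $r$ from the end contributes $-x\,d\log r$ to $\log Z(Q)$, where

$$x=\frac{(\theta-\theta_e)^2}{\pi^2}-\frac1{16}+O(Q-1).$$

Equation (9) gives $\theta(r)=\frac\pi4-2(Q-1)\dot\theta_*\log r+O(Q-1)$. Thus, to first order in $Q-1$,

$$x=(Q-1)\Big[\pm\frac{\dot\theta_*}\pi\log r+{\rm const}\Big].$$

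Integrating up to $r\sim L$ and using $S=-\partial_Q\log Z|_{Q=1}$ gives Eq. (11).

### B. Intervals

The map $t=\log[x/(\ell-x)]$ sends the slit plane to a strip of width $2\pi$ and length $T\simeq2\log\ell$. Each domain wall puts a Majorana on both edges. The propagators are $1/(4\sinh\frac t4)$ along an edge and $1/(4\cosh\frac t4)$ across the strip.

The Pfaffian reduces to the determinant of their sum, $e^{t/4}/(2\sinh\frac t2)$, with diagonal entries $\frac14$. The exponential is removed by conjugation. The weight is therefore $\det(\frac14+G)^Q$, with $\sin$ replaced by $\sinh$ in $G$.

Let $P_Q(z)$ be the pressure of this gas, defined for $Q<1$ by dropping power divergences. Since $p_\uparrow\propto\ell^{-1/16}$ up to an exponential factor [4],

$$\log Z(Q)\supset\int dt\,[P_Q-Q/32].$$

At $Q=1$ the bracket is $-(\theta-\pi/4)^2/2\pi^2$. It is stationary at the Born point, so the running of $z$ drops out at first order. Hence $\gamma=\frac1{16}-2\,\partial_QP_Q|_{Q=1}$.

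*The pressure.* The hyperbolic system has global coordinates $(h,\phi)$ in which the diagonal elements of $e^{\pm t}$, in the eigenbasis of $H$, are $c_ke^{\pm\phi_k}$. Here $\log c_k^2=\sum_{l\ne k}\varphi(h_k-h_l)$ [15,16]. Zero momenta again mean $h_{-k}=-h_k$ and $\phi_{-k}=\phi_k$. Restricting to even particle number does not affect the pressure.

The first step of Sec. I B shows that $J$ is independent of $\phi$. Sending the $\phi_k$ far apart splits the points into pairs, with separations $r_k$ given by $g_k=1/(2\sinh\frac{r_k}2)$. Thus $J=\prod_k1/\big(g_k\sqrt{g_k^2+1/4}\big)$.

Following Spohn [16], we confine the gas by the potential $e^{-T/2}\sum_j\cosh t_j$. Each $\phi_k$ integral then gives $(T-\log c_k^2)_++O(1)$. For a density $T\varrho(g)$ of the $g_k$, extended evenly,

$$P_Q=\max_\varrho\int_0^\infty\varrho\Big[1+\log\frac{w\,(1-\varphi*\varrho)}\varrho\Big]dg,\qquad w=\frac z{2\pi}\frac{(g^2+\frac1{16})^Q}{|g|\sqrt{g^2+\frac14}}.$$

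With $\nu=\varrho/(1-\varphi*\varrho)$, stationarity gives $\nu=we^{-\varphi*\nu}$ and $P_Q=\int_0^\infty\nu$. At $Q=1$ this is Eq. (13). The power divergences are removed by subtracting $W(zg^\delta)/2\pi$ from $\nu$.

*The derivative in $Q$.* Split the integral at $1\ll R\ll e^{1/|\delta|}$. Above $R$, use $\varphi*\nu\simeq2\pi\nu-\pi|\partial|\nu$ and $|\partial|\,|g|^b=-b\tan(\frac{\pi b}2)|g|^{b-1}$. These give

$$\nu-\frac W{2\pi}\simeq-\frac{\delta^2\dot W\ddot W}{8g},$$

with $W$ evaluated at $zg^\delta$. This tail integrates to $\delta\dot W^2/16$.

Below $R$, put $\nu_1=\partial_\delta\nu$ and $\omega=\frac12\log(g^2+\frac1{16})$. Then $\nu_1=\nu(\omega-\varphi*\nu_1)$ and $\dot\nu=\nu(1-\varphi*\dot\nu)$, so

$$\nu_1-\dot\nu\,\omega=\nu_1\,(\varphi*\dot\nu)-\dot\nu\,(\varphi*\nu_1).$$

By antisymmetry, only pairs with $|g|<R<|g'|$ contribute to the integral of the right side. As $R\to\infty$, that integral over $0<g<R$ tends to

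$$\frac12\Big(\frac{\dot W}{2\pi}\Big)^2\iint_{|g|<1<|g'|}\frac{\log|g/g'|}{(g-g')^2}\,dg\,dg'=-\frac{\dot W^2}8.$$

Adding the two regions and using $\partial_Q=2\partial_\delta$ gives Eq. (12).
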